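\documentclass[11pt]{article}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
Row Sums, Column Sums, and Shuffling on Coxeter Groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman attached two riffle shuffles to a finite Coxeter group, one
from the descent algebra and one from the root hyperplanes. He proved
them equal in types $A,B,C,H_3$ and in rank two by evaluating both. A
short proof is given which evaluates neither. In a suitable basis, the
coefficients of the two shuffles are row sums and column sums of the
same square matrices, and these agree by symmetry. The same matrices
show that the shuffles always have the same eigenvalues, and that in
all other irreducible types they are equal only at the parameters
$\pm 1$.
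\end{abstract}

\section{Introduction and Background}

Let $W$ be a finite Coxeter group and $x \neq 0$ a real number. Fulman
\cite{F} extended the riffle shuffles of Bayer and Diaconis \cite{BaD}
to $W$ in two ways. The signed measure $M_{W,x}$ is built from the
descent algebra idempotents of \cite{BBHT}. The signed measure
$H_{W,x}$ is one step of a chamber walk in the sense of \cite{BHR},
with weights given by characteristic polynomials. The main result of
\cite{F} (Theorem 3 there) is that $H_{W,x}=M_{W,x}$ if $W$ is
irreducible of type $A,B,C,H_3$ or of rank two.

The proof in \cite{F} compares closed formulas. Those for $M_{W,x}$
are imported from \cite{BaD} in type $A$, from \cite{BB} in type $B$,
and from the symbolic computations of \cite{B3} in type $H_3$. Those
for $H_{W,x}$ rest on the formulas and tables of Orlik and Solomon
\cite{OS}. A more structural route was opened by Aguiar and Mahajan
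\cite[Theorem 12.71]{AM}, who prove the corresponding identity for
Saliola's orthogonal idempotents \cite{S1} in the algebra of faces. To
reach Fulman's theorem from there, one applies Bidigare's
anti-isomorphism \cite{B} onto the descent algebra and identifies the
resulting idempotents with those of \cite{BBHT}. Section 2 of
Brauner's paper \cite{Br} surveys this route.

The proof given here starts from the two definitions and counts once
in two ways. Each intersection of root hyperplanes carries a chamber
walk of its own. The row sums of its matrix are coefficients of
$M_{W,x}$, and the column sums are coefficients of $H_{W,x}$. In the
listed types all columns visibly have the same sum, which must then be
the row sum. The only inputs are M\"obius inversion and two textbook
facts on parabolic subgroups. No formula for either measure is needed,
nor any table. Indeed the proof never multiplies two elements of the
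descent algebra, so it does not use that the idempotents are
idempotent.

Several ingredients are due to others. Aguiar and Mahajan \cite{AM},
building on Abramenko \cite{Ab}, singled out these types by the fact
that their restricted arrangements are again, combinatorially,
reflection arrangements. Saliola \cite{S2} showed that eigenvectors of
the restricted walks govern the expansion of a walk in orthogonal
idempotents, and our column sum condition is the case of his criterion
in which the eigenvectors are uniform. The chamber count in Lemma
\ref{chambers} is from \cite{OS}, and the row sum is computed in
\cite{F}; both are proved again below. The simplification comes from
reading the column sums directly off the triangular system that
defines $M_{W,x}$, which makes the idempotent theory unnecessary.

Section \ref{defs} gives the definitions and Section \ref{main}
contains the whole proof. The last two sections are supplements.
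Section \ref{eigen} recovers the eigenvalue theorem of \cite{F}, and
Section \ref{other} determines all pairs $(W,x)$ for which the two
shuffles are equal.

\section{Two Definitions of Shuffling for Coxeter Groups}
\label{defs}

Let $W$ have root system $\Phi$ with base $\Pi$, spanning a Euclidean
space $V$ of dimension $n$. For $K \subseteq \Pi$, write $W_K$ for the
parabolic subgroup, $K^{\perp}$ for its fixed space, $\Phi_K$ for the
set of roots in the span of $K$, and $\lambda(K)$ for the collection
of subsets of $\Pi$ of the form $wK$. Put $Des(w)=\{\alpha \in \Pi :
w\alpha<0\}$, and let $x_J$ be the sum in the group algebra of all $w$
with $Des(w) \cap J=\emptyset$. For $K \subseteq J \subseteq \Pi$ set
\[ R_K=\{w \in W : wK \subseteq \Pi\}, \qquad
m_K^J=|\{w \in R_K : Des(w) \cap J=\emptyset\}|. \]
Since $m_J^J>0$, the triangular system
\begin{equation} \label{system}
x_J=\sum_{K \subseteq J} m_K^J e_K \qquad (J \subseteq \Pi)
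\end{equation}
determines elements $e_K$ of the group algebra.

\vspace{1ex}
{\bf Definition 1:} The descent algebra shuffle is
\[ M_{W,x}=\sum_{K \subseteq \Pi} x^{-|K|} e_K. \]

In \cite{F} the number $m_K^J$ is divided by $|\lambda(K)|$ before the
system is solved, and the solution indexed by $K$ is divided by
$|\lambda(K)|$ afterwards. These rescalings cancel. Thus the element
called $e_{\lambda}$ there is $\sum_{K \in \lambda} e_K$, and
Definition 1 is Fulman's.

A {\it flat} is an intersection of root hyperplanes, $V$ included. Let
$\mu$ be the M\"obius function of the flats under reverse inclusion,
and put $\chi(X,x)=\sum_{Y \subseteq X} \mu(X,Y) x^{\dim Y}$. By
M\"obius inversion,
\begin{equation} \label{mobius}
\sum_{Y \subseteq X} \chi(Y,x)=x^{\dim X}.
\end{equation}

{\bf Definition 2:} With $N_W(W_J)$ the normalizer of $W_J$, the
hyperplane shuffle is
\[ H_{W,x}=\sum_{J \subseteq \Pi} v_J x_J, \qquad
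v_J=\frac{|W_J| \, \chi(J^{\perp},x)}{x^n |N_W(W_J)| \, |\lambda(J)|}. \]

Regard roots as linear forms on $V$. A {\it face} is a maximal set of
points on which every root has constant sign $+$, $-$ or $0$. Each
face spans a flat. The faces spanning $X$ are called the {\it chambers
of} $X$, and $c(X)$ denotes their number. For example, the set $F_K$
on which the roots in $K$ vanish and those in $\Pi-K$ are positive is
a chamber of $K^{\perp}$. We use two standard facts
\cite[Chapter 1]{H}.

\begin{enumerate}
\item[(a)] Every face lies in the $W$-orbit of exactly one $F_I$, and
the stabilizer of $F_I$ is $W_I$.
\item[(b)] $\Phi_I$ is a root system with base $I$, and $W_I$ permutes
its bases simply transitively.
\end{enumerate}

\section{Riffle Shuffling on a Flat} \label{main}

For faces $F$ and $D$, let $FD$ be the face reached by a small step
from a point of $F$ toward a point of $D$. The sign of a root on $FD$
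is its sign on $F$ if that is non-zero, and otherwise is its sign on
$D$. If $F \subseteq X$ and $D$ is a chamber of $X$, then $FD$ is a
chamber of $X$.

\vspace{1ex}
{\bf Definition 3:} Give a face $F$ with span $Y$ the weight
$v(F)=\chi(Y,x)/(x^n c(Y))$. For a flat $X$, let $P_X$ be the square
matrix indexed by the chambers of $X$ with entries
\[ P_X(D,G)=\sum_{F \subseteq X : \, FD=G} v(F). \]

The first lemma labels the rows of this matrix by $R_K$.

\begin{lemma} \label{chambers}
The map $w \mapsto D_w=w^{-1}F_{wK}$ is a bijection from $R_K$ to the
chambers of $K^{\perp}$. A root $\alpha \in \Pi-K$ is negative on
$D_w$ exactly when $\alpha \in Des(w)$. Moreover $v(F_K)=v_K$.
\end{lemma}

\begin{proof}
The face $D_w$ spans $w^{-1}(wK)^{\perp}=K^{\perp}$. Conversely, let
$D$ be a chamber of $K^{\perp}$. By (a), $D=u^{-1}F_I$, where $I$ and
the coset $W_I u$ are determined by $D$. Taking spans gives
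$uK^{\perp}=I^{\perp}$, so $u\Phi_K=\Phi_I$ and $uK$ is a base of
$\Phi_I$. By (b), exactly one $w \in W_I u$ has $wK=I$. That is,
exactly one $w \in R_K$ has $D_w=D$.

The sign of $\alpha$ on $D_w$ is that of $w\alpha$ on $F_{wK}$. Since
$w\alpha$ is outside the span of $wK$, this is the sign of $w\alpha$
as a root.

Finally, $N_W(W_K)$ permutes the bases of $\Phi_K$ and contains the
stabilizer in $W$ of the set $K$. By (b), that stabilizer has order
$|N_W(W_K)|/|W_K|$. As $R_K$ consists of $|\lambda(K)|$ of its cosets,
$c(K^{\perp})=|\lambda(K)| \, |N_W(W_K)|/|W_K|$. Hence $v(F_K)=v_K$.
\end{proof}

\begin{lemma} \label{sums}
Let $X=K^{\perp}$, and let $s_K$ be the sum of the column of $P_X$
indexed by $F_K$.
\begin{enumerate}
\item Every row of $P_X$ has sum $x^{-|K|}$.
\item $H_{W,x}=\sum_{K \subseteq \Pi} s_K e_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each face in $X$ contributes to exactly one entry of a given row. By
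(\ref{mobius}), the row sum is
\[ \sum_{F \subseteq X} v(F)=x^{-n} \sum_{Y \subseteq X} \chi(Y,x)
=x^{\dim X-n}=x^{-|K|}. \]

For the second part, inspect the signs of the simple roots. A face $F
\subseteq X$ satisfies $FD_w=F_K$ if and only if $F=F_J$ for some $J
\supseteq K$ and the roots in $J-K$ are positive on $D_w$. Since $w
\in R_K$ has no descent in $K$, Lemma \ref{chambers} gives
\begin{equation} \label{entry}
P_X(D_w,F_K)=\sum_{K \subseteq J \subseteq \Pi-Des(w)} v_J.
\end{equation}
Summing over $w \in R_K$ yields $s_K=\sum_{J \supseteq K} v_J m_K^J$.
This is the coefficient of $e_K$ obtained by substituting
(\ref{system}) into Definition 2.
\end{proof}

Fulman's theorem now follows by symmetry.

\begin{theorem} \label{agree} (\cite{F})
If $W$ has type $A,B,C,H_3$ or rank two, then $H_{W,x}=M_{W,x}$ for
every $x \neq 0$.
\end{theorem}

\begin{proof}
It suffices to show that for each flat $X$ all columns of $P_X$ have
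the same sum. Since $P_X$ is square, this sum is then the common row
sum, so Lemma \ref{sums} gives $s_K=x^{-|K|}$ and $H_{W,x}=M_{W,x}$.

A linear automorphism of $X$ which permutes the flats in $X$ also
permutes the faces in $X$, preserving their products and weights. So
the column sums are equal whenever such maps are transitive on the
chambers of $X$. (They need not come from $W$.) This holds for $X=V$,
using $W$, and for $\dim X \leq 1$, using $\pm 1$. Rank two is
therefore settled.

In type $A$, view $V$ as ${\bf R}^{n+1}$ modulo constant vectors. A
flat is obtained by equating coordinates in blocks. In terms of the
block values $y_i$ it is cut by all the hyperplanes $y_i=y_j$, and
permutations of the $y_i$ are transitive on its chambers. In types $B$
and $C$, a flat is obtained by setting some coordinates to zero and
equating others up to sign. In the remaining free coordinates it is
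cut by all the hyperplanes $y_i=0$ and $y_i=\pm y_j$, and signed
permutations are transitive on its chambers.

In type $H_3$ only planes $X$ remain. A chamber $G$ of $X$ is a
sector, and $FD=G$ in three cases: $F=G$ and $D$ is arbitrary; $F$ is
one of the two rays bounding $G$, and $D$ is one of the $c(X)/2$
sectors on the same side of its line as $G$; or $F=\{0\}$ and $D=G$.
All sectors of $X$ have the same weight, as do all rays. Thus the
column sum does not depend on $G$.
\end{proof}

\section{Eigenvalues of the Two Shuffles} \label{eigen}

From here on $W$ is arbitrary. Every $J \subseteq \Pi$ is the descent
set of the longest element of $W_J$. Hence the $x_J$ are linearly
independent, and so are the $e_K$. We also use Zaslavsky's theorem
\cite{Z} that a flat $X$ of any finite real arrangement has
\[ c(X)=\sum_{Y \subseteq X} |\mu(X,Y)|=(-1)^{\dim X}\chi(X,-1) \]
chambers. The next lemma is from \cite{BHR} and \cite{BrD}. We include
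the trace argument of Athanasiadis and Diaconis \cite{AD}, which makes
clear that signed weights are allowed.

\begin{lemma} \label{trace}
Form $P_V$ using arbitrary real face weights $u(F)$. Its
characteristic polynomial is $\prod_X (t-\sum_{F \subseteq X}
u(F))^{|\mu(V,X)|}$.
\end{lemma}

\begin{proof}
The chambers $D$ of $V$ with $FD=D$ correspond to the chambers of the
arrangement of hyperplanes containing $F$, so they number $\sum_{X
\supseteq F} |\mu(V,X)|$. The product of faces is associative, and a
product lies in $X$ exactly when all its factors do. Hence for all $k
\geq 1$,
\begin{eqnarray*}
{\rm tr}(P_V^k) & = & \sum_{F_1,\ldots,F_k} u(F_1) \cdots u(F_k)
\sum_{X \supseteq F_1 \cdots F_k} |\mu(V,X)| \\
& = & \sum_X |\mu(V,X)| \Big( \sum_{F \subseteq X} u(F) \Big)^k.
\end{eqnarray*}
These traces and the size $\sum_X |\mu(V,X)|$ of $P_V$ determine the
characteristic polynomial.
\end{proof}

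\begin{theorem} (\cite{F})
For every finite Coxeter group, multiplication by $M_{W,x}$ and
multiplication by $H_{W,x}$ on the group algebra both have
characteristic polynomial
\[ \prod_X (t-x^{\dim X-n})^{|\mu(V,X)|}. \]
\end{theorem}

\begin{proof}
Given $a=\sum_J u_J x_J=\sum_K a_K e_K$, form the matrices $P_X$ with
the $W$-invariant weights $u(wF_J)=u_J$. Equation (\ref{entry}) holds
with $u_J$ in place of $v_J$. For $K=\emptyset$ it shows that
$P_V(gF_{\emptyset},gwF_{\emptyset})=P_V(D_w,F_{\emptyset})$ is the
coefficient of $w$ in $a$. So $P_V$ is the matrix of right
multiplication by $a$. Left multiplication has the same characteristic
polynomial, since its powers have the same traces.

By Lemma \ref{trace} and invariance, it remains to check that the row
sum $\sum_{F \subseteq K^{\perp}} u(F)$ of $P_{K^{\perp}}$ is
$x^{-|K|}$. For $a=H_{W,x}$ this is Lemma \ref{sums}. In general, the
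proof of that lemma shows that column $F_K$ has sum $a_K$, so by
invariance column $D_w$ has sum $a_{wK}$. For $a=M_{W,x}$ all columns
therefore have sum $x^{-|K|}$, and hence so do the rows.
\end{proof}

{\bf Remark:} Lemma \ref{trace} and the row sum computation do not
involve the group. They give the same characteristic polynomial for
the weights of Definition 3 on any finite real arrangement, central or
not. This is the generality of Theorem 2 of \cite{F}.

\section{The Remaining Coxeter Groups} \label{other}

Fulman \cite{F1} observed that the measures $H_{W,x}$ fail to convolve
in type $H_4$ and in many other cases, so Theorem \ref{agree} cannot
hold for all $W$. Column sums give its exact range. The same list of
types appears in Brauner's classification \cite{Br} of the groups
having an Eulerian subalgebra.

\begin{theorem}
$H_{W,x}=M_{W,x}$ if and only if $x=\pm 1$ or every irreducible factor
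of $W$ has type $A,B,C,H_3$ or rank two.
\end{theorem}

\begin{proof}
Equality means that $x^{|K|}s_K=1$ for all $K$. This quantity is
multiplicative over direct factors, because $v_J$ and $m_K^J$ are, and
it equals $1$ for $K=\Pi$. So we may take $W$ irreducible.

For $x=1$, equation (\ref{mobius}) gives $v_J=0$ unless $J=\Pi$, and
so $s_K=m_K^{\Pi}=1$. For $x=-1$, Zaslavsky's theorem gives
$v_J=(-1)^{|J|}$. Then (\ref{entry}) vanishes unless $Des(w)=\Pi-K$,
that is, unless $D_w=-F_K$. Hence $s_K=(-1)^{|K|}$. By Theorem
\ref{agree}, it remains to prove inequality for $x \neq \pm 1$ in
types $D_n$ ($n \geq 4$), $E_6,E_7,E_8,F_4$ and $H_4$.

Suppose that $X=K^{\perp}$ has dimension three. For $\alpha \in \Pi-K$
let $c_{\alpha}$ be the number of sectors of the plane $(K \cup
\{\alpha\})^{\perp}$, and put $\sigma(K)=\sum_{\alpha} 1/c_{\alpha}$.
By Lemma \ref{chambers} and the symmetry $D \mapsto -D$, we have
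$m_K^K=c(X)$ and $m_K^{K \cup \{\alpha\}}=c(X)/2$. Therefore
\[ x^n s_K=\chi(X,x)+\frac{c(X)}{2} \sigma(K) x^2
+(\mbox{a polynomial of degree at most one}). \]
If $K' \in \lambda(K)$, then $x^n(s_K-s_{K'})$ thus has degree at most
two. It vanishes at $x=\pm 1$, so
\[ x^n(s_K-s_{K'})=\frac{c(X)}{2} \, (\sigma(K)-\sigma(K')) \, (x^2-1). \]

It is now enough to exhibit such a pair with $\sigma(K) \neq
\sigma(K')$. Number the simple roots as in \cite{Bo}, with the bond
labelled $5$ in $H_4$ joining nodes $1$ and $2$.
\[ \begin{array}{c|cc|cc}
W & K & c_{\alpha} & K' & c_{\alpha} \\ \hline
D_n & \{2,\ldots,n-2\} & 6,6,6 & \{1,\ldots,n-3\} & 6,8,8 \\
E_6 & \{3,4,5\} & 8,6,8 & \{4,5,6\} & 8,8,8 \\
E_7 & \{3,\ldots,6\} & 8,8,8 & \{4,\ldots,7\} & 10,12,8 \\
E_8 & \{3,\ldots,7\} & 12,8,12 & \{4,\ldots,8\} & 12,12,12 \\
F_4 & \{2\} & 12,8,12 & \{1\} & 12,12,12 \\
H_4 & \{2\} & 20,24,24 & \{3\} & 24,24,24
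\end{array} \]
In each row, $K$ and $K'$ arise by deleting one end or the other from
a diagram of type $A_{n-2}$, so $K' \in \lambda(K)$. The entries can
be read from \cite{OS}, since a plane with characteristic polynomial
$(x-1)(x-b)$ has $2(b+1)$ sectors. For Weyl groups they can also be
checked from the lists of roots in \cite{Bo}: the plane
$(\Pi-\{\alpha_i,\alpha_j\})^{\perp}$ has two sectors for each ratio
$a_i:a_j$ occurring among the roots $\sum_k a_k \alpha_k$ with
$(a_i,a_j) \neq (0,0)$. In every row $\sigma(K)>\sigma(K')$.
\end{proof}

\end{document}
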